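\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Complete two-loop infrared poles of nonrelativistic QCD\\ production matrix elements for arbitrary partial waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the complete two-loop infrared poles of the gauge-completed matrix elements of nonrelativistic QCD for inclusive quarkonium production. The calculation uses the eikonal approximation and holds to all orders in the heavy-quark velocity $v$. It includes all diagrams, and it keeps the relative momenta $\bm q$ and $\bm q'$ on the two sides of the cut independent, as a projection onto definite orbital angular momentum requires. Earlier results were limited either to the Wilson-line diagrams at $\bm q=\bm q'$ or to order $v^2$. We obtain the full singlet--octet anomalous-dimension matrix. Its real part, which we give in closed form, is independent of the Wilson-line direction and determines the poles in every partial wave. Its imaginary part does depend on that direction, starting at order $\alpha_s^2v^4$ in the octet-to-singlet element, but it cancels within each partial wave. At order $v^2$ we recover analytically two coefficients that were previously extracted from a numerical calculation in full QCD.
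\end{abstract}
\maketitle

\section{Introduction}

The nonrelativistic QCD (NRQCD) factorization conjecture \cite{BBL} expresses an inclusive quarkonium production rate in terms of short-distance coefficients (SDCs) and universal long-distance matrix elements (LDMEs). Nayak, Qiu, and Sterman (NQS) showed that a color-octet LDME must contain a lightlike Wilson line, which represents the energetic partons that accompany the heavy-quark pair \cite{NQS}. The LDME can be universal only if its infrared (IR) poles do not depend on the direction $\ell$ of this line.

NQS tested this requirement at two loops in the eikonal approximation. Bodwin, Chung, Ee, Kim, and Lee (BCEKL) repeated the test with covariant methods \cite{BCEKL}. They revised the coefficient of the pole and confirmed, to all orders in $v$, that it is independent of $\ell$. Zhang, Meng, Ma, and Chao (ZMMC) later calculated gluon fragmentation into $P$-wave pairs in full QCD and extracted the complete two-loop poles at order $v^2$ \cite{ZMMC}. To our knowledge, the complete poles are not known to all orders in $v$.

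The existing all-velocity calculations have two limitations. First, they include only the diagrams in which a gluon attaches to the Wilson line, and so they do not give the pole that must be subtracted from a cross section. Second, they assign the same relative momentum to the pair in the amplitude and in its conjugate. To project onto a state of definite orbital angular momentum $L$, one must integrate over the two relative momenta separately \cite{BC}. The configuration $\bm q=\bm q'$ mixes the partial waves, and it is blind to terms that are antisymmetric in $\bm q$ and $\bm q'$.

In this paper we remove both limitations. We obtain all four color transitions at two loops for arbitrary $\bm q$ and $\bm q'$. We prove that the two-loop poles are independent of $\ell$ in each partial wave. For the octet-to-singlet transition, this holds for any number of outgoing lightlike lines in any representations. We also find that the independence of $\ell$ does not extend to the unprojected matrix element, which has an $\ell$-dependent imaginary pole when $\bm q\neq\bm q'$.

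Our main input is the two-loop soft anomalous dimension of amplitudes with massive lines \cite{KR,BN,FNPY}. The LDME is not an analytic continuation of that result, because the gluon fields are ordered differently across a cut. (Ordering effects are also known for chromoelectric correlators \cite{SY}.) We calculate the difference in position space. In doing so we borrow the treatment of double exchanges from Ref.~\cite{MSS}. We also borrow from Ref.~\cite{CSSS} the idea of making the fields of the lines radial, which removes the triple-gluon vertex from an amplitude. For a cut diagram, a remainder survives on the future light cone.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and states the amplitude result. Section~\ref{sec:ps} describes the regulator and the subtractions. The diagrams are calculated in Sec.~\ref{sec:diag}. We collect the results in Sec.~\ref{sec:sum}, compare them with earlier work in Sec.~\ref{sec:comp}, and conclude in Sec.~\ref{sec:concl}. The appendices contain the color algebra and one angular integral.

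\section{Preliminaries\label{sec:prelim}}

We consider the matrix elements
\begin{equation}
\mathcal M_{R\to R'}\propto\sum_X e^{-\eta\cdot P_X}
\langle0|O_R^\dagger|[Q\bar Q(\bm q')]^{(R')}X\rangle
\langle[Q\bar Q(\bm q)]^{(R')}X|O_R|0\rangle ,
\end{equation}
where $R,R'=1,8$, $O_1=\psi^\dagger\chi$, and $O_8=(\Phi_\ell)_{ba}\psi^\dagger T^a\chi$, with $\Phi_\ell$ an outgoing adjoint Wilson line. Colors are summed, and the Born term is normalized to $\delta_{RR'}$. The exponential is an ultraviolet (UV) regulator. As in Refs.~\cite{NQS,BCEKL}, the heavy quarks are eikonal lines. We work in the Feynman gauge in $D=4-2\epsilon$ dimensions, with $N$ colors, $n_f$ light flavors, and
\begin{equation}
a=\frac{\alpha_s}{4\pi},\qquad \beta_0=\frac{11N-2n_f}{3}.
\end{equation}

It is useful to allow any set of timelike lines, with unit velocities $v_i$, on each side of the cut. The Born color state is a singlet $|H\rangle$, and we write $\varrho=|H\rangle\langle H|$. The generator $\T_i^a$ of a line in the amplitude multiplies a color density matrix from the left. The generator of a line in the conjugate amplitude multiplies it from the right, with a minus sign. Then
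\begin{equation}
\mathcal M_{R\to R'}=\tr[\Pi_{R'}\,\mathcal M\,\varrho_R],
\end{equation}
where $\Pi_{R'}$ projects onto the color of the pair. Acting on $\varrho$, the generators on each side of the cut sum to zero. We write $\T_{ijk}=if^{abc}\T_i^a\T_j^b\T_k^c$.

We define $b_{ij}\geq0$ by $\cosh b_{ij}=v_i\cdot v_j$, and we set
\begin{equation}
\beta_{ij}=\begin{cases}
b_{ij}-i\pi & \text{both lines in the amplitude},\\
b_{ij}+i\pi & \text{both lines in the conjugate amplitude},\\
b_{ij} & \text{lines on opposite sides}.
\end{cases}
\end{equation}
For any function $f$, $f_{ij}$ means $f(\beta_{ij})$.

In the LDME, lines 1 and 2 are the $Q$ and $\bar Q$ in the amplitude, and lines 3 and 4 are their partners in the conjugate amplitude:
\begin{equation}
v_{1,2}=(E,\pm\bm q)/m,\qquad v_{3,4}=(E',\pm\bm q')/m .
\end{equation}
We write $b=b_{12}$, $b'=b_{34}$, $b_-=b_{13}=b_{24}$, and $b_+=b_{14}=b_{23}$, so that
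\begin{equation}
\cosh b_\pm=(EE'\pm\bm q\cdot\bm q')/m^2 .
\end{equation}
Lines 5 and 6 are the Wilson line and its conjugate. We give them a common timelike velocity and take the limit in which it approaches the direction $\ell$ at the end. This regulates the collinear singularities with a mass. Mass and dimensional regularization of these singularities differ by a color-diagonal factor \cite{mass}, which belongs to the SDC.

We need the functions
\begin{align}
r(\beta)&=\beta\coth\beta,\qquad V(\beta)=\coth\beta-1,\nonumber\\
J(\beta)&=\Li_3(e^{-2\beta})+\beta\Li_2(e^{-2\beta})-\zeta(3)+\frac{\pi^2\beta}{6}+\frac{\beta^3}{3},\nonumber\\
\rho(\beta)&=J'(\beta)\coth\beta,\qquad g(\beta)=\rho(\beta)-\beta^2-\frac{\pi^2}{6},\nonumber\\
h(\beta)&=4a\left[1+aN\left(\frac{67}{9}-\frac{\pi^2}{3}\right)-\frac{10an_f}{9}\right](r-1)\nonumber\\
&\quad+8a^2N\left[1+J\coth^2\beta-g-\left(\frac{\pi^2}{6}+\frac{\beta^2}{3}\right)r\right].
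\label{eq:fns}
\end{align}
Here $C_Fh$ is the two-loop cusp anomalous dimension \cite{KR}, with $h(0)=0$. At large $\beta$, both $g$ and $V$ vanish exponentially and $h$ becomes linear. Since $e^{-2\beta}$ is unchanged under $\beta\to\beta\mp i\pi$, we have
\begin{align}
\mathrm{Re}\,g(b\mp i\pi)&=g(b)-\pi^2V(b),\nonumber\\
\mathrm{Re}\,h(b\mp i\pi)&=h(b)-8\pi^2a^2N\,V(b)[r(b)-1].
\label{eq:cont}
\end{align}

For three lines we define the antisymmetric combination
\begin{equation}
F^0_{ijk}[f]=f_{ij}(r_{ik}-r_{jk})+f_{jk}(r_{ij}-r_{ik})+f_{ik}(r_{jk}-r_{ij}).
\end{equation}
The IR poles of a color-singlet amplitude are then governed by the soft anomalous dimension $\Gamma$ in Eqs.~(10), (13), (31), and (35) of Ref.~\cite{FNPY}, which can be written as
\begin{equation}
-\Gamma=\sum_{i<j}h_{ij}\,\T_i\cdot\T_j-8a^2\sum_{i<j<k}F^0_{ijk}[g]\,\T_{ijk}.
\label{eq:amp}
\end{equation}

\section{Phase space and subtractions\label{sec:ps}}

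The weight $e^{-\eta\cdot P_X}$, with $\eta$ future timelike, cuts off the real radiation in a gauge-invariant way. It is equivalent to starting the lines of the conjugate amplitude at the point $y=-i\eta$. Thus line $i$ is $x_i(s)=y_i+sv_i$, with $y_i=0$ or $y$. We remove the UV poles of the virtual diagrams with the usual $\overline{\rm MS}$ counterterms, so that all remaining poles are IR poles.

We write the one-loop term as
\begin{equation}
\mathcal M^{(1)}=-\frac{\gamma^{(1)}}{2\epsilon}+S^{(1)},
\end{equation}
where the finite part $S^{(1)}$ is a one-loop SDC. At two loops we calculate
\begin{equation}
\mathcal R=\text{pole part of}\;\left[\mathcal M^{(2)}+\frac{\gamma^{(1)}S^{(1)}}{2\epsilon}
-\frac{\gamma^{(1)}(\gamma^{(1)}+2\beta_0a)}{8\epsilon^2}\right].
\label{eq:R}
\end{equation}
We will show that $\mathcal R=-\gamma^{(2)}/(4\epsilon)$, with $\gamma^{(2)}$ independent of $\eta$. The anomalous dimension $\gamma=\gamma^{(1)}+\gamma^{(2)}$ therefore determines all of the poles. The SDC may depend on $\ell$, and universality is a statement about $\gamma$.

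\section{Analyses of the diagrams\label{sec:diag}}

\subsection{Method of calculation}

By non-Abelian exponentiation \cite{webs}, products of independent exchanges cancel in $\mathcal R$. Only the color structures $\T_i\cdot\T_j$ and $\T_{ijk}$ remain, with coefficients that do not depend on the representations. Terms that involve one side of the cut alone are given by Eq.~(\ref{eq:amp}) or its conjugate.

We first calculate the three-line terms with $i,j$ in the amplitude and $k$ in the conjugate amplitude. The mirror terms follow by complex conjugation. We call a term \emph{reducible} if it is independent of at least one of $v_i$, $v_j$, $v_k$. Acting on $\varrho$,
\begin{equation}
\sum_k\T_{ijk}=0,\qquad \sum_{j\neq i}\T_{ijk}=\frac N2\,\T_i\cdot\T_k ,
\label{eq:red}
\end{equation}
where each sum runs over one side of the cut. A reducible term therefore either vanishes or becomes a two-line term. We drop such terms at first and afterwards fix the sum of all two-line terms.

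The gluon propagator is $-g_{\mu\nu}\delta^{ab}\Delta(x,x')$, where
\begin{equation}
\Delta=c\,(-X^2)^{-1+\epsilon},\qquad X=x-x',\qquad c=\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}}.
\end{equation}
One adds $+i0$ to $-X^2$ if both points are in the amplitude, and $-i0$ if both are in the conjugate amplitude. One adds $+i0X^0$ if $x$ is in the conjugate amplitude and $x'$ is in the amplitude. We denote by $\int_Cd^Dx$ the integral over the amplitude side minus the integral over the conjugate side. Then $\Box\Delta=-i\delta_C(x-x')$.

\subsection{The one-loop contribution\label{sec:one}}

A gluon exchange between lines $i$ and $j$ gives $\T_i\cdot\T_j\int ds\,G_{ij}(s)/s$, where
\begin{equation}
G_{ij}(s)=g_s^2\mu^{2\epsilon}s\int_0^\infty dt\;v_i\cdot v_j\,\Delta(x_i(s),x_j(t)).
\end{equation}
For $s\gg|\eta|$ we may neglect $y$. If the lines are on opposite sides of the cut, we rotate the $t$ contour by $\pi$, away from the light-cone singularities. In all cases we then have
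\[
-X^2=e^{i\phi_{ij}}(s^2+t^2+2st\cosh\beta_{ij}),
\]
where $\phi_{ij}$ is the phase of $-X^2$ at $t\ll s$. For $i$ in the amplitude, $\phi_{ij}=\pi$ if $j$ is in the amplitude and $\phi_{ij}=-\pi$ otherwise. The signs are reversed for $i$ in the conjugate amplitude. Using
\begin{equation}
\cosh\beta\int_0^\infty dt\,(1+t^2+2t\cosh\beta)^{-1+\epsilon}=r(\beta)+\epsilon\rho(\beta)+O(\epsilon^2),
\end{equation}
and absorbing a common constant into $\mu$, we find
\begin{equation}
G_{ij}(s)\to4a(\mu s)^{2\epsilon}\left[r_{ij}+\epsilon\hat\rho_{ij}+O(\epsilon^2)\right],
\qquad\hat\rho_{ij}=\rho_{ij}+i\phi_{ij}r_{ij}.
\label{eq:G}
\end{equation}
The corrections are of relative order $|\eta|/s$. The integral over large $s$ gives $-1/(2\epsilon)$. Including the self-energies and using color conservation, we obtain
\begin{equation}
\gamma^{(1)}=4a\sum_{i<j}(r_{ij}-1)\,\T_i\cdot\T_j .
\end{equation}

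An unobserved lightlike line drops out of this expression. Let $n$ and $n'$ label the line and its conjugate. Inside the trace, $\T_{n'}=-\T_n$. For every other line $i$, on either side, $r_{in}-r_{in'}\to-i\pi$. The terms that involve the lightlike line therefore sum to $-4\pi ia\,\T_n\cdot\sum_i\T_i$. The sum over $i$ acts as a commutator with the total color of the other lines. This commutator vanishes in the trace, because $\Pi_{R'}$ is color invariant.

It follows that $\gamma^{(1)}$ depends only on the reduced density matrix of the pair, which is a mixture of singlet and octet. Hence the products in Eq.~(\ref{eq:R}) are products of $2\times2$ matrices in $R$ and $R'$.

\subsection{Double-exchange diagrams}

Consider exchanges $(ij)$ and $(ik)$ that share line $i$. The anticommutator of their color factors multiplies a product of one-loop integrals and leaves no pole in $\mathcal R$. The commutator is $[\T_i\cdot\T_j,\T_i\cdot\T_k]=\T_{ijk}$. Its coefficient in $\mathcal R$ is the pole part of
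\begin{equation}
\frac12\left[\int\frac{ds}{s}\frac{ds'}{s'}\,\mathrm{sgn}(s-s')\,G_{ij}(s)G_{ik}(s')-z_jS_k+z_kS_j\right].
\label{eq:de}
\end{equation}
Here $z_j=-2ar_{ij}/\epsilon$ and $S_j$ are the pole and the finite part of the exchange $(ij)$. A UV counterterm counts as a contribution to $G$ at $s=0$.

We split $G_{ij}$ into its asymptotic form (\ref{eq:G}), restricted to $\mu s>1$, and a remainder whose integral $d_j$ is finite. Then $S_j=d_j-2a\hat\rho_{ij}+O(\epsilon)$. The product of the two asymptotic forms is symmetric in $s$ and $s'$ and drops out. The cross terms give the poles $z_jd_k-z_kd_j$. Thus Eq.~(\ref{eq:de}) reduces to $a(z_j\hat\rho_{ik}-z_k\hat\rho_{ij})$, and its contribution to $\gamma^{(2)}$ is
\begin{equation}
8a^2(r_{ij}\hat\rho_{ik}-r_{ik}\hat\rho_{ij})\,\T_{ijk}.
\end{equation}

We write each three-line contribution to $\gamma^{(2)}$ as $-8a^2F_{ijk}\T_{ijk}$ and sum over the three choices of the shared line. The phases cancel when the shared line is $k$. They differ by $2\pi$ when it is $i$ or $j$. The result is
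\begin{equation}
F^{\rm DE}_{ijk}=F^0_{ijk}[\rho]+2\pi i\,r_{ij}(r_{ik}-r_{jk}).
\label{eq:FDE}
\end{equation}

\subsection{Triple-gluon diagram}

The diagram in which a triple-gluon vertex joins the three lines is
\begin{align}
W&=g_s^4\mu^{4\epsilon}f^{abc}\T_i^a\T_j^b\T_k^c\int_Cd^Dx\;\mathcal V[\mathcal A_i,\mathcal A_j,\mathcal A_k],\nonumber\\
\mathcal V[A_1,A_2,A_3]&=\mathcal F_1^{\mu\nu}A_{2\mu}A_{3\nu}+\text{cyclic},
\end{align}
where $\mathcal A_i^\mu(x)=\int ds\,v_i^\mu\Delta(x,x_i(s))$ and $\mathcal F^{\mu\nu}=\partial^\mu A^\nu-\partial^\nu A^\mu$.

From each $\mathcal A_i$ we subtract the field of a reference line that has the same starting point and a fixed velocity $\bar v_i$. This changes $W$ only by reducible terms, and it makes each source a conserved current. These subtractions are understood in the rest of this subsection.

With $X=x-x_i(s)$, we have $sv_i=(x-y_i)-X$ and $-X^\mu\Delta=\partial^\mu[c(-X^2)^\epsilon/(2\epsilon)]$. Each field is therefore a radial field plus a gradient:
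\begin{gather}
\mathcal A_i=B_i+\partial\Lambda_i,\qquad B_i^\mu=(x-y_i)^\mu\psi_i,\nonumber\\
\psi_i=\int_0^\infty\frac{ds}{s}\,\Delta(x,x_i(s)),\qquad
\Lambda_i=\frac{c}{2\epsilon}\int_0^\infty\frac{ds}{s}\,(-X^2)^\epsilon .
\end{gather}
The subtractions make both integrals converge.

\subsubsection{Gradient terms}

For $\epsilon<0$, integration by parts produces no surface terms and gives
\begin{equation}
\int_C\mathcal V[\partial\Lambda,A_2,A_3]=\int_C\Lambda\,(j_2\cdot A_3-j_3\cdot A_2),
\qquad j^\nu=\partial_\mu\mathcal F^{\mu\nu}.
\end{equation}
The current of both $\mathcal A_i$ and $B_i$ is $j_i^\mu=-i\int ds\,v_i^\mu\delta_C(x-x_i(s))$. Applying the identity to each of the three fields in turn, we obtain $\int_C\mathcal V[B_i,B_j,B_k]$ plus integrals along the lines.

At large $s$ on line $m$, and for $\epsilon\to0$,
\begin{equation}
\Lambda_l=\frac{\beta_{lm}^2}{8\pi^2},\qquad
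s\,v_m\cdot\mathcal A_l=s\,v_m\cdot B_l=\frac{r_{lm}}{4\pi^2}.
\end{equation}
The first relation follows from $\partial_\beta\int_0^\infty(dt/t)\ln(1+t^2+2t\cosh\beta)=2\beta$. Hence the line integrals contribute
\begin{equation}
-8a^2F^0_{ijk}[-\beta^2]\,\T_{ijk}\int^\infty ds\,s^{-1+4\epsilon}.
\label{eq:contact}
\end{equation}
For three lines in one amplitude, $\mathcal V[B_i,B_j,B_k]$ vanishes, because all three fields are proportional to $x^\mu$. Equation~(\ref{eq:contact}) then reproduces the known triple-gluon result, Eq.~(29) of Ref.~\cite{FNPY}, including its sign.

\subsubsection{Light-cone term}

In the cut diagram, $B_k$ is radial with respect to $y$ rather than the origin. Since $\psi_i$ and $\psi_j$ are homogeneous functions of the same degree, we find exactly
\begin{equation}
\mathcal V[B_i,B_j,B_k]=u\,\psi_k\,(\psi_j\,y\cdot\partial\psi_i-\psi_i\,y\cdot\partial\psi_j),
\qquad u=x^2 .
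\label{eq:BBB}
\end{equation}
This is integrable at short distances. At large $t=x^0$, the explicit factor of $y$ suppresses it by $|\eta|/t$. A pole can therefore arise only from the region $u\sim|t\eta|$ near the light cone.

In that region $x\approx tn$, with $n=(1,\hat{\bm n})$, and
\begin{equation}
\psi_i\approx\psi_i^s=-c\,l_i\,(-u)^{-1+\epsilon},\qquad l_i=\ln\frac{n\cdot v_i}{n\cdot\bar v_i}.
\end{equation}
The same form holds for $\psi_k$, with $u$ replaced by $u-2x\cdot y$.

On the past cone, the singularities at $u=0$ and $u=2x\cdot y$ lie on the same side of the $u$ contour, and the $u$ integral vanishes. On the future cone, the contour passes below $u=0$ and above $u=2x\cdot y$, on both sides of the cut. The two sides therefore cancel, except for the difference $\delta\psi$ between the values of each field on the two sides.

This difference is an advanced field, and it is analytic across the future cone. In four dimensions it follows from the term $-i\delta(X^2)/(2\pi)$ in the difference of the propagators, evaluated at $s=2x\cdot v_i$:
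\begin{equation}
\delta\psi_i=-\frac{i}{8\pi\,(x\cdot v_i)^2}\qquad(u\to0).
\end{equation}
In $D$ dimensions it is homogeneous of degree $-2+2\epsilon$.

Only terms that are singular at both $u=0$ and $u=2x\cdot y$ survive the $u$ integration. Using $u\,y\cdot\partial\psi^s\to-2x\cdot y\,\psi^s$, we find that the leading such terms in Eq.~(\ref{eq:BBB}) are
\begin{equation}
2x\cdot y\;\psi_k^s\,(\psi_j^s\,\delta\psi_i-\psi_i^s\,\delta\psi_j).
\end{equation}
The measure is $\frac12t^{1-2\epsilon}dt\,d\Omega\,du$. The $u$ integral scales as $(x\cdot y)^{-1+2\epsilon}$, and at $\epsilon=0$ it is
\[
\int\frac{du}{u(u-2x\cdot y)}=-\frac{2\pi i}{2x\cdot y}.
\]
The $t$ integrand is therefore proportional to $t^{-1+2\epsilon}$, and
\begin{equation}
\int_Cd^Dx\,\mathcal V[B_i,B_j,B_k]\to-\frac{H_i(j,k)-H_j(i,k)}{32\pi^3}\int^\infty dt\,t^{-1+2\epsilon}.
\label{eq:cone}
\end{equation}
Here we have defined
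\begin{equation}
H_i(j,k)=\Big\langle\ln\frac{n\cdot v_j}{n\cdot v_i}\,\ln\frac{n\cdot v_k}{n\cdot v_i}\Big\rangle_i,
\qquad\langle\cdots\rangle_i=\int\frac{d\Omega}{4\pi(n\cdot v_i)^2}\cdots ,
\end{equation}
so that $\langle\cdots\rangle_i$ is the angular average in the rest frame of line $i$.

The pole in Eq.~(\ref{eq:cone}) is $-1/(2\epsilon)$, whereas that in Eq.~(\ref{eq:contact}) is $-1/(4\epsilon)$. Taking this into account, and using $g_s^4=256\pi^4a^2$, we obtain
\begin{equation}
F^{3g}_{ijk}=F^0_{ijk}[-\beta^2]-2\pi i\,[H_i(j,k)-H_j(i,k)]+\text{reducible terms}.
\label{eq:F3g}
\end{equation}

\subsubsection{Sum of the three-line diagrams}

Since $\langle\ln(n\cdot v_j/n\cdot v_i)\rangle_i=r(b_{ij})-1$, the covariance of the two logarithms is
\begin{equation}
C_i(j,k)=H_i(j,k)-[r(b_{ij})-1][r(b_{ik})-1].
\end{equation}
We add Eqs.~(\ref{eq:FDE}) and (\ref{eq:F3g}) and use $r_{ij}=r(b_{ij})-i\pi\coth b_{ij}$. With a convenient choice of the reducible terms, the sum is
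\begin{equation}
F_{ijk}=F^0_{ijk}[g]+2\pi^2V(b_{ij})(r_{ik}-r_{jk})-2\pi i\,[C_i(j,k)-C_j(i,k)].
\label{eq:F}
\end{equation}
When $i,j$ are in the conjugate amplitude and $k$ is in the amplitude, $F_{ijk}$ is the complex conjugate of this expression. When all three lines are on one side, $F_{ijk}=F^0_{ijk}[g]$.

\subsection{Two-line diagrams}

We now show that the complete anomalous dimension is
\begin{equation}
\gamma=\sum_{i<j}h_{ij}\,\T_i\cdot\T_j-8a^2\sum_{\{i,j,k\}}F_{ijk}\,\T_{ijk},
\label{eq:master}
\end{equation}
where the sums run over pairs and triples of lines on both sides of the cut.

The calculation so far shows that $\mathcal R$ differs from $-\gamma^{(2)}/(4\epsilon)$ at most by
\begin{equation}
\sum_{i,k}\varphi(v_i,v_k)\,\T_i\cdot\T_k ,
\label{eq:phi}
\end{equation}
with $i$ in the amplitude and $k$ in the conjugate amplitude. The function $\varphi$ may depend on $\eta$ and may contain multiple poles. Terms in $\varphi$ that depend on only one velocity drop out by color conservation. We must show that $\varphi$ contains no other terms.

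\subsubsection{Symmetric part}

Take a color-singlet pair with $v_3=v_1$ and $v_4=v_2$, and sum over its final color. This quantity is inclusive, and it has no IR poles by unitarity \cite{KLN}. We evaluate the trace of Eq.~(\ref{eq:master}) with the color factors of Appendix~\ref{app:color}.

By Eq.~(\ref{eq:cont}), the two-line terms give
\begin{equation}
2C_F[h(b)-\mathrm{Re}\,h(b-i\pi)]=16\pi^2a^2NC_F\,V(b)[r(b)-1].
\end{equation}
From Eqs.~(\ref{eq:cont}) and (\ref{eq:F}), we have
\[
\mathrm{Re}\,F_{123}=-\mathrm{Re}\,F_{124}=-\pi^2V(b)[r(b)-1].
\]
The corresponding color factors are $\mp NC_F/2$, and the imaginary parts cancel against the mirror terms. Hence the three-line terms give $-16\pi^2a^2NC_FV(b)[r(b)-1]$.

The two contributions cancel, and so the trace of Eq.~(\ref{eq:phi}) must vanish by itself:
\begin{equation}
\varphi(v_1,v_2)+\varphi(v_2,v_1)=\varphi(v_1,v_1)+\varphi(v_2,v_2).
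\end{equation}
Thus the symmetric part of $\varphi$ drops out. This step accounts for the quark and gluon self-energy insertions, as well as for all of the reducible terms.

\subsubsection{Antisymmetric part}

Consider the difference between the matrix elements for two values of $\eta$. The difference of the weights vanishes linearly as $P_X\to0$, and so the final state must contain a hard parton. The collinear poles associated with that parton cancel, because the weight depends only on the total momentum \cite{KLN}. The remaining two-loop poles are the one-loop soft poles of a state that contains one additional unobserved lightlike line.

By Sec.~\ref{sec:one}, these poles are the same as they would be without that line. They are therefore removed by the term $\gamma^{(1)}S^{(1)}/(2\epsilon)$ in Eq.~(\ref{eq:R}). Hence $\tr[\Pi_{R'}\mathcal R\varrho]$ is independent of $\eta$.

Apply this to the singlet-to-octet transition with four arbitrary velocities. It contains $\varphi$ through the double difference
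\[
\varphi(v_1,v_3)+\varphi(v_2,v_4)-\varphi(v_1,v_4)-\varphi(v_2,v_3).
\]
It follows that $\partial^2\varphi/\partial v_\mu\partial v'_\nu$ is a covariant function of $v$ and $v'$ alone. Its tangential components are combinations of $g^{\mu\nu}$ and $v'^\mu v^\nu$, with coefficients that depend on $v\cdot v'$. Both structures are symmetric under $(v,\mu)\leftrightarrow(v',\nu)$. The antisymmetric part of $\varphi$ therefore has a vanishing mixed derivative, and it also drops out. This establishes Eq.~(\ref{eq:master}).

\section{Summary of results\label{sec:sum}}

\subsection{The anomalous-dimension matrix}

In Appendix~\ref{app:color} we evaluate the color factors in Eq.~(\ref{eq:master}) and take the lightlike limit. With the notation $f_\pm=f(b_\pm)$, the results through two loops are
\begin{subequations}\label{eq:res}
\begin{align}
\gamma_{8\to1}&=\frac{h_+-h_-}{N}+Y-8\pi ia^2\,\mathcal U,\label{eq:81}\\
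\gamma_{1\to8}&=(N^2-1)\left(\frac{h_+-h_-}{N}-Y\right),\\
\gamma_{1\to1}&=-C_F\,[h(b-i\pi)+h(b'+i\pi)],\\
\gamma_{8\to8}&=\frac{h(b-i\pi)+h(b'+i\pi)-4h_+-2(N^2-2)h_-}{2N}\nonumber\\
&\quad+8\pi ia^2\,\mathcal U-4\pi ia^2N^2(U_{13}+U_{24}).
\end{align}
\end{subequations}
The quantity
\begin{equation}
Y=-2a^2(F_{123}-F_{124}+F_{341}-F_{342})
\label{eq:Y}
\end{equation}
does not involve $\ell$. By Eqs.~(\ref{eq:cont}) and (\ref{eq:F}), its real part is
\begin{align}
\mathrm{Re}\,Y=4a^2\Big\{&\big[g(b)+g(b')+\pi^2V(b)+\pi^2V(b')\big](r_+-r_-)\nonumber\\
&-\big[r(b)+r(b')\big](g_+-g_-)+2(g_+r_--g_-r_+)\Big\}.
\label{eq:ReY}
\end{align}

All of the dependence on $\ell$ is contained in the real functions
\begin{align}
\mathcal U&=U_{13}+U_{24}-U_{14}-U_{23},\qquad
U_{IK}=U\Big(b_{IK},\,\ln\frac{\ell\cdot v_K}{\ell\cdot v_I}\Big),\nonumber\\
U(b,\delta)&=[r(b)+b]\,\delta+\Li_2(1-e^{b+\delta})-\Li_2(1-e^{b-\delta}).
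\label{eq:U}
\end{align}
We derive $U$ in Appendix~\ref{app:U}.

Equation~(\ref{eq:81}) extends to an octet pair that is accompanied by any number of outgoing lightlike lines $\ell_n$, in any representations. The only change is
\begin{equation}
\mathcal U\to\sum_n\omega_n\,\mathcal U(\ell_n),\qquad
\omega_n=-\frac1N\langle H|(\T_1+\T_2)\cdot\T_n|H\rangle ,
\label{eq:multi}
\end{equation}
where the $\omega_n$ are real and sum to one.

\subsection{Dependence on the Wilson-line direction}

Equations~(\ref{eq:res}) show that the real part of $\gamma$ is independent of $\ell$ for all $\bm q$ and $\bm q'$. The imaginary part is not.

To see this, let $\bm q_\perp$ be the component of $\bm q$ transverse to $\hat{\bm\ell}$, and set $m=1$ and $\ell=(1,\hat{\bm\ell})$. Then
\begin{equation}
U=-\delta+\frac{b^2\delta}{6}-\frac{\delta^3}{18}+\cdots,\qquad
\ln(\ell\cdot v_{1,2})=\mp\bm q\cdot\hat{\bm\ell}+\frac{q_\perp^2}{2}+\cdots .
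\end{equation}
The term linear in $\delta$ cancels in $\mathcal U$. With $\lambda=(q_\perp'^2-q_\perp^2)/2$, the other two terms give
\[
-\tfrac43\lambda\,\bm q\cdot\bm q'+\tfrac43\lambda\,(\bm q\cdot\hat{\bm\ell})(\bm q'\cdot\hat{\bm\ell}).
\]
Restoring $m$, we find
\begin{equation}
-8\pi ia^2\,\mathcal U=-\frac{i\alpha_s^2}{3\pi}\,
\frac{(q_\perp^2-q_\perp'^2)\,\bm q_\perp\cdot\bm q_\perp'}{m^4}+O(v^6).
\label{eq:v4}
\end{equation}
This is an $\ell$-dependent two-loop pole in the octet-to-singlet matrix element, and it remains after the one-loop SDC has been subtracted. It includes interference between $P$ and $F$ waves. It vanishes at $\bm q=\bm q'$ and at order $v^2$, which are the cases studied in Refs.~\cite{NQS,BCEKL,ZMMC}.

Now project the pair, on both sides of the cut, onto a multiplet with wave functions $R(|\bm q|)Y_{LM}(\hat{\bm q})$, where $R$ is real. Each imaginary term in Eq.~(\ref{eq:res}) is $i$ times a real kernel that is antisymmetric in $\bm q$ and $\bm q'$. The kernel is invariant under rotations about $\hat{\bm\ell}$ and under reflections in planes that contain $\hat{\bm\ell}$.

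In the basis of real spherical harmonics about $\hat{\bm\ell}$, these symmetries make the kernel diagonal within the multiplet. Its diagonal elements vanish by antisymmetry. Hence it vanishes on the whole multiplet, for every polarization. The same argument applies to each term in Eq.~(\ref{eq:multi}).

We conclude that \emph{for every $L$, and to all orders in $v$, the two-loop anomalous dimension is independent of the Wilson lines and is given by the projection of $\mathrm{Re}\,\gamma$.} Since $\gamma_{8\to1}$ is odd in $\bm q$, it is nonzero only for odd $L$. For even $L$, the two-loop octet-to-singlet poles come entirely from the products of one-loop terms in Eq.~(\ref{eq:R}).

\subsection{Special cases}

For $\bm q=\bm q'$ the matrix is real. We find $\gamma_{8\to8}=-\gamma_{8\to1}$, $\gamma_{1\to1}=-\gamma_{1\to8}$, and
\begin{align}
\gamma_{8\to1}&=\frac1N\Big\{h(b)+8\pi^2a^2N\,V(b)[r(b)-1]\Big\},\nonumber\\
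\gamma_{1\to8}&=2C_F\Big\{h(b)-8\pi^2a^2N\,V(b)[r(b)-1]\Big\}.
\label{eq:fwd}
\end{align}
To this order, their ratio is $e^{2\pi\Delta E}/(N^2-1)$, with $\Delta E=\alpha_sNV(b)/2$. This has the form of detailed balance at temperature $1/(2\pi)$. Here $\Delta E$ is the octet--singlet Coulomb splitting for static charges on the hyperboloid of velocities that is used in Ref.~\cite{CSSS}.

The leading term in $v$ for a given $L$ follows on setting $\cosh b_\pm=1\pm x$, with $x=\bm q\cdot\bm q'/m^2$, and extracting the coefficient of $x^L$. For $\cosh\beta=1+x$, we have
\begin{gather}
r=1+\tfrac23x-\tfrac15x^2+\tfrac8{105}x^3+\cdots,\qquad
g=2-\tfrac{\pi^2}6-\tfrac29x+\tfrac3{25}x^2+\cdots,\nonumber\\
J\coth^2\beta-g-\tfrac13\beta^2r=\tfrac{\pi^2}{6}-1+x-\tfrac{77}{270}x^2+\tfrac{166}{1575}x^3+\cdots .
\end{gather}
The $P$-wave terms are
\begin{align}
\mathrm{Re}\,\gamma_{8\to1}&\to\frac{4\alpha_s}{3\pi N}\,x
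\left[1+\frac{\alpha_s}{\pi}\,\frac{(47-12\pi^2)N-5n_f}{18}+\mathcal C\right],\label{eq:P1}\\
\mathrm{Re}\,\gamma_{8\to8}&\to\frac{N^2-4}{2N}\,\frac{4\alpha_s}{3\pi}\,x
\left[1+\frac{\alpha_s}{\pi}\,\frac{(47-3\pi^2)N-5n_f}{18}\right].\label{eq:P8}
\end{align}
The leading $F$-wave term is the $L=3$ component of
\begin{equation}
\mathrm{Re}\,\gamma_{8\to1}\to\frac{16\alpha_s}{105\pi N}\,x^3
\left[1+\frac{\alpha_s}{\pi}\,\frac{(167-48\pi^2)N-20n_f}{72}+\mathcal C\right].
\end{equation}
In these expressions,
\[
\mathcal C=\frac{\pi\alpha_sNm}{8}\left(\frac1{|\bm q|}+\frac1{|\bm q'|}\right)
\]
is the first-order difference between the singlet and octet Sommerfeld factors. It is absent if one expands in $\bm q$ before carrying out the loop integrations.

\section{Comparison with previous results\label{sec:comp}}

\subsection{The calculation of BCEKL}

Equation~(\ref{eq:FDE}) was obtained without dropping reducible terms, and so we can compare it directly with the Abelian diagrams of Ref.~\cite{BCEKL}. Let $I\in\{1,2\}$ and $K\in\{3,4\}$. In the lightlike limit,
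\begin{equation}
\mathrm{Re}\,(F^{\rm DE}_{I5K}+F^{\rm DE}_{K6I})=\pi^2\,[2r_{IK}-r(b_{I5})-r(b_{K5})].
\end{equation}
The last two terms cancel in the sum over $I$ and $K$. At $\bm q=\bm q'$, the contribution to $\gamma_{8\to1}$ is $-16\pi^2a^2[r(b)-1]$.

To convert to the normalization of BCEKL, we multiply by $-(N^2-1)/(8\epsilon)$. The result equals the sum of their two-loop IR contributions from diagram classes $\mathcal C$ and $\mathcal E$. We thereby confirm their assignment of this contribution to the LDME, which is a point on which they differ from NQS.

Our method does not isolate their non-Abelian class $\mathcal F$. We note, however, that their total corresponds to $-8\pi^2a^2[r(b)-1]$. This equals the contribution to Eq.~(\ref{eq:fwd}) of the constant term in $V(b)=\coth b-1$.

\subsection{The calculation of ZMMC}

With $\mathcal C$ omitted, Eqs.~(\ref{eq:R}) and (\ref{eq:P1}) give the ratio of the two-loop and one-loop $P$-wave poles as
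\begin{equation}
-\frac{\alpha_s}{36\pi}\left[\frac{9\beta_0}{2\epsilon}+5n_f+(12\pi^2-47)N\right].
\end{equation}
Equation~(\ref{eq:P8}) gives the same expression with $12\pi^2$ replaced by $3\pi^2$.

These are the two combinations in Eqs.~(3.9) and (3.10) of Ref.~\cite{ZMMC}, and the magnitude of the prefactor also agrees. The overall sign that is printed in the arXiv version of those equations is opposite to ours. The difference extends to the $\beta_0$ term, whose sign is fixed by the running of the coupling, and so it appears to be a misprint or a matter of convention.

ZMMC obtained their coefficients by fitting high-precision numerical results in full QCD, with massless recoiling partons. Their calculation shares no steps with ours. The comparison tests the three-line terms, the unitarity argument, and the lightlike limit.

\section{Conclusions\label{sec:concl}}

We have obtained the complete two-loop IR poles of the gauge-completed NRQCD production matrix elements, in the eikonal approximation, for arbitrary relative momenta on the two sides of the cut. The result extends the test of NQS and BCEKL from the Wilson-line diagrams at $\bm q=\bm q'$ to all diagrams and to each partial wave. It extends the poles of ZMMC from order $v^2$ to all orders in $v$.

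The calculation also shows why the two-loop test succeeds. A lightlike line enters the real part of the three-line terms in two ways. It appears through $g$ and $V$, which vanish at infinite rapidity. It also appears through a logarithm of $\ell\cdot v_K/\ell\cdot v_I$, which changes sign when the line is moved across the cut. The only dependence that survives is the imaginary light-cone term. That term cancels within a partial wave, but not in the interference between partial waves.

Our conclusions apply at two loops, to outgoing Wilson lines, and to a pair that is produced in a definite color state. They do not establish NRQCD factorization at higher orders. Indeed, Eq.~(\ref{eq:v4}) shows that no general argument can make the unprojected $\overline{\rm MS}$ poles independent of the Wilson-line direction.

\appendix

\section{Color factors and the lightlike limit\label{app:color}}

Let $I\in\{1,2\}$ and $K\in\{3,4\}$, with $e_1=e_3=1$ and $e_2=e_4=-1$. Mirror terms have the same color factors as the terms that we list.

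\subsection{Octet to singlet}

At least one heavy line must be attached on each side of the cut, so each color structure involves at most one Wilson line. We use three identities:
\begin{itemize}
\item $\Pi_1\T_2^a=-\Pi_1\T_1^a$;
\item $if^{abc}T^aT^b=-NT^c/2$;
\item on octet states, $if^{abc}\T_1^c\Pi_1\T_1^a=-(\T_1+\T_2)^b/(2N)$ and $\T_1^a\Pi_1\T_1^a=1/(2N)$.
\end{itemize}
They give
\begin{gather}
\tr[\Pi_1\T_I\cdot\T_K\varrho_8]=-\frac{e_Ie_K}{2N},\qquad
\tr[\Pi_1\T_{12K}\varrho_8]=\frac{e_K}{4},\nonumber\\
\tr[\Pi_1\T_{InK}\varrho_8]=-\frac{e_Ie_K\,\omega_n}{2},
\end{gather}
where $n$ labels a Wilson line in the amplitude. For a single adjoint line, $\omega_5=1$.

In the lightlike limit, $g_{I5}$, $g_{5K}$, and $V(b_{I5})$ vanish, and
\[
r_{5K}-r_{I5}\to\delta_{IK}+i\pi,\qquad \delta_{IK}=\ln\frac{\ell\cdot v_K}{\ell\cdot v_I}.
\]
Also, $C_5(I,K)$ tends to the variance of $\ln(1-\cos\theta)$ on the sphere, which is 1. Hence
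\begin{equation}
F_{I5K}\to g_{IK}(\delta_{IK}+i\pi)-2\pi i\,[C_I(\ell,K)-1].
\end{equation}
Adding the mirror term, we obtain
\begin{equation}
F_{I5K}+F_{K6I}\to-2\pi i\,U_{IK},\qquad U_{IK}=C_I(\ell,K)-C_K(\ell,I).
\label{eq:lim}
\end{equation}
Equations~(\ref{eq:81}) and (\ref{eq:multi}) follow.

\subsection{The other transitions}

Only the terms $\T_1\cdot\T_2$ and $\T_3\cdot\T_4$ contribute to $\gamma_{1\to1}$. The two remaining elements follow from the sum over final colors.

Let $\tilde k$ be the partner in the amplitude of the conjugate line $k$, and let brackets denote expectation values in $|H\rangle$. Then
\begin{equation}
\tr[\T_i\cdot\T_k\varrho]=-\langle\T_i\cdot\T_{\tilde k}\rangle,\qquad
\tr[\T_{ijk}\varrho]=\frac N2(\delta_{\tilde ki}-\delta_{\tilde kj})\langle\T_i\cdot\T_j\rangle ,
\end{equation}
where $\delta$ is here the Kronecker symbol. We have used $\langle\T_{125}\rangle=0$. For the singlet, $\langle\T_1\cdot\T_2\rangle=-C_F$. For the octet, $\langle\T_1\cdot\T_2\rangle=1/(2N)$ and $\langle\T_I\cdot\T_5\rangle=-N/2$.

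In the lightlike limit, both $h_{I5}-h_{I6}$ and $F_{I56}$ tend to imaginary constants, which cancel against the mirror terms. Using Eq.~(\ref{eq:lim}), we find
\begin{align}
\gamma_{1\to1}+\gamma_{1\to8}&=-C_F(h_{12}+h_{34})+2C_F(h_+-h_-)-(N^2-1)Y,\nonumber\\
\gamma_{8\to1}+\gamma_{8\to8}&=\frac{h_{12}+h_{34}-2h_+}{2N}-2C_Fh_-+Y-4\pi ia^2N^2(U_{13}+U_{24}).
\end{align}
These relations complete the derivation of Eq.~(\ref{eq:res}).

\section{The function $U$\label{app:U}}

In the rest frame of line $I$, $C_I(\ell,K)$ is the covariance on the sphere of $\ln(1-\hat{\bm n}\cdot\hat{\bm\ell})$ and $\ln(n\cdot v_K)$. It is a function $C(b,\delta)$ of $b=b_{IK}$ and $\delta=\delta_{IK}$. Here $e^\delta=\cosh b-\sinh b\cos\theta$, where $\theta$ is the angle between $\hat{\bm\ell}$ and $\bm v_K$.

The Laplacian with respect to $\hat{\bm\ell}$ satisfies
\[
\nabla^2\ln(1-\hat{\bm n}\cdot\hat{\bm\ell})=4\pi\delta^{(2)}(\hat{\bm n}-\hat{\bm\ell})-1 .
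\]
Writing it in terms of the variable $\delta$, we find
\begin{equation}
2e^{-\delta}\partial_\delta\big[(\cosh b-\cosh\delta)\,\partial_\delta C\big]=\delta-r(b)+1 .
\end{equation}
The solution that is regular at $\delta=\pm b$ satisfies
\begin{equation}
\partial_\delta C=\frac{e^\delta[\delta-r(b)]+b/\sinh b}{2(\cosh b-\cosh\delta)} .
\end{equation}
Exchanging $I$ and $K$ reverses the sign of $\delta$. Therefore
\begin{equation}
U(b,\delta)=C(b,\delta)-C(b,-\delta)=r(b)\,\delta-\int_0^\delta dz\,\frac{b\sinh b-z\sinh z}{\cosh b-\cosh z}.
\end{equation}
This equals Eq.~(\ref{eq:U}), as one verifies by using $\partial_z\Li_2(1-e^z)=-\frac z2\,[1+\coth(z/2)]$.

\end{document}
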